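\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lk}{lk}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

\title{Sheets and Common Covers of Regular Cube Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Woodhouse proved that two compact cube complexes whose links are the Kneser complex of $n$-subsets of an $(nd+1)$-set have a common finite cover, provided the finite index subgroups of their hyperplane subgroups are separable.
We give a short proof.
Each universal cover is a union of convex \emph{sheets}, with $nd+1$ through every vertex, and crossing a hyperplane trades $n$ sheets for $n$ others.
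Once these are paired off, the common cover can be written down directly.
\end{abstract}

\maketitle

Any two finite connected regular graphs of the same degree have a common finite cover.
This was shown by Angluin and Gardiner~\cite{AG81}, and Leighton~\cite{Leighton82} extended it to all pairs of finite graphs covered by the same tree.
The analogous statement is false for square complexes~\cite{BM97,Wise96}, and Haglund~\cite[Problem 2.4]{Haglund06} asked whether it holds for special cube complexes.

Woodhouse answered this question for a family of higher dimensional analogues of regular graphs, introduced by Lazarovich~\cite{Lazarovich18}.
For a finite set $\Delta$, the vertices of the \emph{Kneser complex} $\K_n(\Delta)$ are the $n$-element subsets of $\Delta$, and its simplices are the families of pairwise disjoint such subsets.
A connected cube complex is an \emph{$L$-cube-complex} if all its vertex links are copies of $L$.
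The purpose of this paper is to give a simpler proof of Woodhouse's theorem.

\begin{thm}[Woodhouse~\cite{Woodhouse23}] \label{thm:main}
Let $L=\K_n(\Delta)$, where $|\Delta|=nd+1$ with $n\geq 2$ and $d\geq 1$.
For $i=1,2$, let $X_i$ be a compact $L$-cube-complex, and assume that every finite index subgroup of every hyperplane subgroup is separable in $\pi_1X_i$.
Then some finite cover of $X_1$ is isomorphic to a finite cover of $X_2$.
\end{thm}

The case $d=1$ is that of $(n+1)$-regular graphs, and for $n=d=2$ the link is the Petersen graph.
As observed in~\cite{Woodhouse23}, the fundamental groups are hyperbolic when $d\leq 2$, and Agol's theorem~\cite{Agol13} then makes the separability assumption automatic.

\subsection{Strategy}
The idea is to realize the elements of $\Delta$ as subcomplexes of the universal cover.
At each of its corners, a $d$-cube uses all but one element of $\Delta$.
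Gluing together the $d$-cubes that leave out the same element produces convex subcomplexes, which we call \emph{sheets} (Section~\ref{sec:sheets}).
The link of a vertex $x$ is then the Kneser complex on the set $\Delta_x$ of sheets through $x$.

Crossing a hyperplane removes $n$ sheets from $\Delta_x$ and adds $n$ others, and these are the same sheets wherever the hyperplane is crossed.
Pairing them off gives a permutation of the set of all sheets.
Two hyperplanes that cross give permutations with disjoint supports, which therefore commute.
It follows that a bijection between the sheets at one vertex of $\wt X_1$ and those at one vertex of $\wt X_2$ propagates to an isomorphism $\wt X_1\to\wt X_2$.
Separability lets us choose the pairings periodically, and then this isomorphism descends to finite covers (Section~\ref{sec:exchange}).

\subsection{Previous results}
The proof in~\cite{Woodhouse23} assigns an abstract copy of $\Delta$ to each vertex and compares the copies along paths.
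It passes through three successive finite covers of each $X_i$.
The first makes the hyperplanes clean and $2$-sided.
The second kills the holonomy, along hyperplanes, of a system of partial bijections, which is then extended to a ``$\Delta$-category''.
The third kills the holonomy of this category, and is shown to orbi-cover the quotient of the Davis complex by its Coxeter group.

With sheets, all the sets $\Delta_x$ lie in one set on which $\pi_1X_i$ acts.
As a result we need no clean cover, no category, no holonomy maps, and no Coxeter group or orbi-complex.
Like~\cite{Woodhouse23}, we quote the automorphism group of a Kneser graph.
Otherwise we use only basic facts about CAT(0) cube complexes, chiefly that local convexity implies convexity.

Several ingredients come from earlier work.
Woodhouse already applies the rigidity of Kneser graphs to the link of an edge.
The subgroups that we separate correspond to the kernels of his parallel holonomies, and our use of separability follows his and Haglund's~\cite{Haglund06}.
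Assembling a common cover from isomorphisms between links is familiar for graphs; see~\cite{Woodhouse21,Shepherd22}.

Haglund~\cite[Theorem 1.7]{Haglund06} had earlier treated negatively curved $2$-dimensional Davis complexes, using systems of local reflections.
Shepherd~\cite{Shepherd24} later proved a commensurability theorem for the right-angled buildings of all graph products of finite groups, by means of a hierarchy of groupoids that elaborates Woodhouse's two-level argument.
It applies to every right-angled Davis complex, but it also assumes separability for the finite index subgroups of finite intersections of hyperplane subgroups~\cite[Remark 1.2]{Shepherd24}.

\section{Preliminaries}

Throughout, $n$, $d$, $\Delta$ and $L$ are as in Theorem~\ref{thm:main}.

\subsection{Kneser Complexes}
Let $|\Sigma|=nk+1$ with $k\geq 0$.
A maximal simplex of $\K_n(\Sigma)$ consists of $k$ disjoint sets (it is empty if $k=0$), so it leaves out exactly one element of $\Sigma$.
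We call this element its \emph{spare}.
For $k=2$ it is the classical ``odd man out'' of an edge in an odd graph.

\begin{lem} \label{lem:spare}
Let $|\Sigma|=|\Sigma'|=nk+1$ and let $\K_n(\Sigma)\to\K_n(\Sigma')$ be an isomorphism.
Two maximal simplices have the same spare if and only if their images do.
\end{lem}

\begin{proof}
If $k\leq 1$, then a maximal simplex is determined by its spare.
If $k\geq 2$, then $|\Sigma|>2n$, and in that range every automorphism of $\K_n(\Sigma)$ is induced by a permutation of $\Sigma$~\cite[Corollary 7.8.2]{GR01}.
So the isomorphism is induced by a bijection $\Sigma\to\Sigma'$.
\end{proof}

\subsection{Cube Complexes}
Background can be found in~\cite{BH99,Sageev95}.
Since $L$ is flag, the universal cover $\wt X$ of an $L$-cube-complex $X$ is CAT(0).
The cubes of $\wt X$ are embedded and convex, and two cubes that meet do so in a common face.
Moreover $\wt X$ is recovered from its $1$-skeleton by filling in every copy of the $1$-skeleton of a cube~\cite{Chepoi00}.

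Edges $e=(x,y)$ are directed, and $\bar e=(y,x)$.
Opposite sides of a square that point in the same direction are \emph{parallel}, and we use the same word for the equivalence relation this generates.
The edges dual to a hyperplane of $\wt X$ form two parallelism classes, one the reverse of the other.
The \emph{hyperplane subgroups} of $\pi_1X$ are the stabilizers of the hyperplanes of $\wt X$.
A subgroup is \emph{separable} if it is an intersection of finite index subgroups.

A subcomplex of a link is \emph{full} if it contains every simplex whose vertices it contains.
We will use the standard criterion for convexity.

\begin{lem}[{\cite[Theorem 1]{CW04}, \cite[Proposition II.4.14]{BH99}}] \label{lem:convex}
Let $Y\to\wt X$ be a combinatorial map from a connected cube complex to a finite dimensional CAT(0) cube complex.
If it embeds each vertex link of $Y$ as a full subcomplex of the corresponding link of $\wt X$, then it is an embedding with convex image.
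\end{lem}

\section{Constructing Sheets} \label{sec:sheets}

Let $\wt X$ be a CAT(0) $L$-cube-complex.

\begin{prop} \label{prop:sheets}
There is an $\Aut(\wt X)$-invariant family of convex subcomplexes of $\wt X$, called \emph{sheets}, with the following property.
For every vertex $x$, the set $\Delta_x$ of sheets containing $x$ has $nd+1$ elements, and
\[
 e=(x,y)\ \longmapsto\ \s(e):=\Delta_x-\Delta_y
\]
defines an isomorphism $\lk(x)\to\K_n(\Delta_x)$.
\end{prop}

\begin{proof}
Identify each vertex link with $\K_n(\Delta)$ in an arbitrary way.
A $d$-cube $C$ containing $x$ gives a maximal simplex of $\lk(x)$, and we write $C_x\in\Delta$ for its spare.

Let $e=(x,y)$ be an edge, and let $A,B\subseteq\Delta$ represent $e$ in $\lk(x)$ and $\bar e$ in $\lk(y)$.
The cubes containing $e$ identify the link of $A$ in $\lk(x)$ with the link of $B$ in $\lk(y)$.
These links are $\K_n(\Delta-A)$ and $\K_n(\Delta-B)$, and a $d$-cube $C\supseteq e$ appears in them as maximal simplices with spares $C_x$ and $C_y$.
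By Lemma~\ref{lem:spare} with $k=d-1$, any two $d$-cubes $C,C'$ containing $e$ satisfy
\[
 C_x=C'_x\iff C_y=C'_y.
\]

So if two $d$-cubes $C,C'$ have the same spare at one vertex of the cube $C\cap C'$, then they have the same spare at each of its vertices.
Form a cube complex $Y$ from the disjoint union of all the $d$-cubes of $\wt X$ by gluing each such pair along $C\cap C'$.
In other words, the copies in $C$ and $C'$ of a common face containing $x$ are identified exactly when $C_x=C'_x$, a relation which is already transitive.
Thus $Y$ has one vertex $(x,a)$ over $x$ for each $a\in\Delta$, and its link is the union in $\lk(x)$ of the maximal simplices with spare $a$.
This union is the full subcomplex $\K_n(\Delta-\{a\})$.

By Lemma~\ref{lem:convex}, each component of $Y$ embeds in $\wt X$ as a convex subcomplex.
These are the sheets.
Distinct components give distinct sheets, as they share no $d$-cube.
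Automorphisms of $\wt X$ permute the sheets, because they preserve the relation $C_x=C'_x$ by Lemma~\ref{lem:spare} with $k=d$.

Since the components embed, the vertices over $x$ lie in distinct components.
So sending $a$ to the sheet of $(x,a)$ is a bijection $\Delta\to\Delta_x$.
Let $e=(x,y)$ be represented by $A$.
By convexity, the sheet of $(x,a)$ contains $y$ if and only if it contains $e$, that is, if and only if $a\notin A$.
Hence the bijection carries $A$ to $\s(e)$, as required.
\end{proof}

\begin{exmp}
If $d=1$, then $\wt X$ is a tree and the sheets are its undirected edges.
If $L$ is the Petersen graph, then the fifteen squares at a vertex fall into five triples, and a sheet is a tree-like union of squares that meet in threes at their corners.
\end{exmp}

\begin{lem} \label{lem:square}
The set $\s(e)$ depends only on the parallelism class of $e$.
If $e$ and $f$ leave the same vertex and span a square, then $\s(e)$, $\s(\bar e)$, $\s(f)$ and $\s(\bar f)$ are pairwise disjoint.
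\end{lem}

\begin{proof}
By convexity, a sheet that meets a square meets it in a corner, a side, or the whole square.
A single corner is impossible, since the two sides leaving that corner are adjacent in its link and so have disjoint sets $\s$.
Therefore, for a directed side $e$ of the square, $\s(e)$ is the set of sheets that meet the square in precisely the other side through the initial vertex of $e$.
This description is the same for $e$ and for the side parallel to it.
The four sets in the statement correspond to the four different sides, so they are disjoint.
\end{proof}

\section{The Exchange Maps} \label{sec:exchange}

We now pair the sheets lost in crossing a hyperplane with the sheets gained.
This is the only place where separability is used.

\begin{lem} \label{lem:number}
Let $X$ be either of the complexes in Theorem~\ref{thm:main}.
There is a finite index subgroup $N\leqslant\pi_1X$ and, for each parallelism class $[e]$ in $\wt X$, a numbering of $\s(e)$ by $1,\dots,n$, such that $g:\s(e)\to\s(ge)$ preserves the numberings for all $g\in N$.
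\end{lem}

\begin{proof}
Let $G=\pi_1X$.
The stabilizer $G_{[e]}$ has index at most two in a hyperplane subgroup, and it permutes the finite set $\s(e)$ by Lemma~\ref{lem:square}.
The kernel $K$ of this action is therefore separable.
Choose a finite index subgroup $M\leqslant G$ that contains $K$ and avoids a representative of each of the other cosets of $K$ in $G_{[e]}$.
Then $M\cap G_{[e]}=K$.

Do this for one edge in each of the finitely many $G$-orbits, and let $N$ be the intersection of all conjugates of the resulting subgroups $M$.
Then for every $e$, the group $N\cap G_{[e]}$ fixes each element of $\s(e)$.
So we may number $\s(e)$ arbitrarily for one class $[e]$ in each $N$-orbit, and translate these numberings by $N$.
\end{proof}

The sets $\s(e)=\Delta_x-\Delta_y$ and $\s(\bar e)=\Delta_y-\Delta_x$ of an edge $e=(x,y)$ are disjoint.
Define the \emph{exchange map} $\rho_e$ to be the involution of the set of all sheets that swaps the $j$-th sheet of $\s(e)$ with the $j$-th sheet of $\s(\bar e)$, for $1\leq j\leq n$, and fixes every other sheet.
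By the definition and Lemmas~\ref{lem:square} and~\ref{lem:number}:
\begin{enumerate}
 \item \label{item:hyp} $\rho_e$ depends only on the hyperplane dual to $e$, and it interchanges $\Delta_x$ and $\Delta_y$;
 \item \label{item:comm} if $e$ and $f$ span a square, then $\rho_e$ and $\rho_f$ have disjoint supports, so $\rho_e$ fixes $\s(f)$ and commutes with $\rho_f$;
 \item \label{item:equi} $\rho_{ge}=g\rho_eg^{-1}$ for all $g\in N$.
\end{enumerate}

\subsection{Constructing the common cover}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $i=1,2$, take the subgroup $N_i\leqslant\pi_1X_i$ and the exchange maps for $\wt X_i$ constructed above.
We define a graph $Z$.
Its vertices are the triples $(x_1,x_2,\alpha)$, where $x_i$ is a vertex of $\wt X_i$ and $\alpha:\Delta_{x_1}\to\Delta_{x_2}$ is a bijection.
For each pair of edges $e_i=(x_i,y_i)$ with $\alpha(\s(e_1))=\s(e_2)$, there is an edge
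\[
 (x_1,x_2,\alpha)\ \xrightarrow{\ (e_1,e_2)\ }\ (y_1,y_2,\beta),
 \qquad \beta=\rho_{e_2}\,\alpha\,\rho_{e_1}.
\]
Its reverse is given by $(\bar e_1,\bar e_2)$, since $\beta(\s(\bar e_1))=\s(\bar e_2)$ and $\rho_{e_2}\beta\rho_{e_1}=\alpha$.
By Proposition~\ref{prop:sheets}, the condition $\alpha(\s(e_1))=\s(e_2)$ defines an isomorphism $\lk(x_1)\to\lk(x_2)$.
In particular, both projections $p_i:Z\to\wt X_i^{(1)}$ are coverings.

We claim that every lift to $Z$ of the boundary of a square, in either complex, is closed.
Let $(e_1,e_2)$ and $(f_1,f_2)$ leave $(x_1,x_2,\alpha)$.
Then $e_1,f_1$ span a square if and only if $e_2,f_2$ do.
Suppose that they do.
Let $z_i$ be the corner opposite $x_i$, and let $e_i',f_i'$ be the sides parallel to $e_i,f_i$.
By Lemma~\ref{lem:square} and~(\ref{item:comm}), the map $\rho_{e_i}$ fixes $\s(f_i)=\s(f_i')$, so $\beta(\s(f_1'))=\s(f_2')$.
Thus $(e_1,e_2)$ can be followed by $(f_1',f_2')$, and by~(\ref{item:hyp}) this path ends at
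\[
 (z_1,\ z_2,\ \rho_{f_2}\rho_{e_2}\,\alpha\,\rho_{e_1}\rho_{f_1}).
\]
By~(\ref{item:comm}) this expression is symmetric in $e$ and $f$.
So $(f_1,f_2)$ followed by $(e_1',e_2')$ ends at the same vertex, which proves the claim.

Fix a component $Z_0$ of $Z$.
Since $\wt X_i$ is simply connected, the claim shows that $p_i:Z_0\to\wt X_i^{(1)}$ is an isomorphism.
The resulting isomorphism $p_2p_1^{-1}$ of $1$-skeleta extends to an isomorphism $F:\wt X_1\to\wt X_2$.

By~(\ref{item:equi}), the group $N_1\times N_2$ acts on the graph $Z$ by
\[
 (g_1,g_2)\cdot(x_1,x_2,\alpha)=(g_1x_1,\ g_2x_2,\ g_2\alpha g_1^{-1}).
\]
There are finitely many orbits of vertices, because each $N_i$ acts cocompactly and each pair $(x_1,x_2)$ admits only $(nd+1)!$ bijections $\alpha$.
If $(g_1,g_2)$ takes one vertex of $Z_0$ to another, then it preserves $Z_0$.
In that case $Fg_1=g_2F$, so $g_1$ lies in
\[
 H=N_1\cap F^{-1}N_2F.
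\]
Hence $H$ has finitely many orbits on the vertices of $\wt X_1$.
The compact complex $H\backslash\wt X_1$ covers $X_1$, and $F$ identifies it with the cover $FHF^{-1}\backslash\wt X_2$ of $X_2$.
\end{proof}

\begin{rem}
We did not assume that $\wt X_1$ and $\wt X_2$ are isomorphic.
With arbitrary numberings in place of Lemma~\ref{lem:number}, the construction of $F$ applies to any two CAT(0) $L$-cube-complexes.
It therefore also recovers Lazarovich's uniqueness theorem~\cite{Lazarovich18} for these links.
\end{rem}

\end{document}
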